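\documentclass[10pt,a4paper]{amsart}
\usepackage{mathtools,amssymb,esint,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Mbf}{\mathbf M}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dev}{dev}

\title{Sharp truncation of gradients fails in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\"uller [Trans. Amer. Math. Soc. 351 (1999), pp.~4585--4597] asked whether gradients that approach a compact quasiconvex set in $L^1$ can be modified on small sets so as to approach it in $L^\infty$. Counterexamples were recently found for maps with at least four components. We show that the answer is negative for maps from $\R^3$ to $\R^3$, and for maps from $\R^n$ to $\R^N$ whenever $N,n\ge3$, even if the set is polyconvex. In the same dimensions we obtain a gradient Young measure that cannot be generated near the polyconvex hull of its support under affine boundary conditions. We also obtain an integrand that is quasiconvex near a compact polyconvex set and has no quasiconvex extension from that set.
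\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In variational models of microstructure \cite{BJ}, a deformation of small energy has a gradient that is close in the mean to a compact set $K\subset\R^{N\times n}$. Such a gradient may oscillate within $K$, and it may be far from $K$ on a small set. Truncation aims to remove the second effect and keep the first. Given maps $u_j\in W^{1,1}_{\mathrm{loc}}(\R^n;\R^N)$ with
\begin{equation}\label{eq:L1}
\int_{\R^n}\dist(Du_j,K)\dd x\to0,
\end{equation}
one looks for Lipschitz maps $v_j$ such that
\begin{equation}\label{eq:Linf}
|\{v_j\ne u_j\}|\to0\qquad\text{and}\qquad\|\dist(Dv_j,K)\|_{L^\infty}\to0 .
\end{equation}
Zhang \cite{Zhang} showed that the first requirement can be met with uniformly bounded gradients. M\"uller \cite{Muller} proved that both can be met if $K$ is convex, and asked whether it suffices that $K$ be quasiconvex. This is the natural hypothesis, since it is the one that keeps the gradients of weak limits in $K$.

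The question was recently taken up by Campos Cordero, Kalayanamit \& Kristensen \cite{CKK}. They give a negative answer for $N\ge4$ and $n\ge2$, with a path connected set which can be chosen polyconvex if $N\ge5$. They also prove positive results for several classes of subsets of $\R^{2\times2}$. Their counterexamples are built from at least four plane waves, carried by separate components of the map, and they originate in a torus of matrices due to \v Sver\'ak. They leave open the case $N=n=3$, which is the case of deformations of a solid body.

\subsection{Main results}

We settle this case, and with it all $N,n\ge3$. Below, $Q=(0,1)^n$ and $K_\eps\coloneqq\{Y:\dist(Y,K)\le\eps\}$.

\begin{theorem}[failure of truncation]\label{thm:main}
Let $N,n\ge3$. There are a compact polyconvex set $K\subset\R^{N\times n}$ containing $0$, constants $\eps_0,c_0>0$, and uniformly Lipschitz maps $u_j\in C^1_c(Q;\R^N)$ satisfying \eqref{eq:L1}, such that
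\[
|\{v\ne u_j\}|\ge c_0
\]
for every $j$ and every Lipschitz map $v:\R^n\to\R^N$ with $Dv\in K_{\eps_0}$ almost everywhere.
\end{theorem}

Polyconvex sets are quasiconvex, so this answers M\"uller's question in these dimensions. For $N=n=3$ one may replace $K$ by $I+tK$ and $u_j$ by $x+tu_j(x)$, with $t$ small. The failure therefore occurs among orientation-preserving diffeomorphisms whose gradients are as close to the identity as we please.

\subsubsection{Generation of Young measures}
A homogeneous gradient Young measure can always be generated by maps with affine boundary values \cite{KP}. In our example this cannot be done near $K$, even if the generating sequence is chosen anew.

\begin{theorem}[affine boundary values]\label{thm:YM}
In Theorem~\ref{thm:main} one can arrange the following. The sequence $(Du_j)$ generates on $Q$ a homogeneous Young measure $\nu$ with barycenter $0$, whose support is connected, contains $0$, and has polyconvex hull $K$. No sequence $(D\varphi_j)$ with $\varphi_j\in W^{1,\infty}_0(Q;\R^N)$ and $D\varphi_j\in K_{\eps_0}$ almost everywhere generates $\nu$.
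\end{theorem}

\subsubsection{Extension of quasiconvex integrands}
It is shown in \cite{CKK} that truncation is closely tied to the problem of extending an integrand that is quasiconvex only near $K$. Counterexamples to extension are given there in $\R^{4\times2}$ and $\R^{6\times2}$. We obtain one in $\R^{3\times3}$.

\begin{theorem}[failure of extension]\label{thm:ext}
For the same set $K$ there are $F\in C^\infty(\R^{N\times n})$ and $\eps>0$ such that
\[
\int_{\R^n}\big(F(A+D\varphi)-F(A)\big)\dd x\ge\frac12\int_{\R^n}|D\varphi|^2\dd x
\]
whenever $\varphi$ is Lipschitz and compactly supported and $A+D\varphi\in K_\eps$ almost everywhere. Nevertheless, $F|_K$ is not a uniform limit of restrictions of quasiconvex functions $\R^{N\times n}\to\R$.
\end{theorem}

\subsubsection{Ideas of the proof}
From \cite{CKK} we take the general plan: cut off a rapidly oscillating periodic map $u$, and show that a modification as in \eqref{eq:Linf} would have to continue the oscillation along a whole plane. The map and the source of its rigidity are different. We require rigidity only on a connected, doubly periodic network $\Omega$ of thin tubes. There $u$ is a small perturbation of a conformal Killing field. Between the tubes it swirls strongly about the vertical direction. As a result, a single quadratic null Lagrangian is positive on $Y-X$ whenever $X\in Du(\Omega)$ and $Y$ is any other value of $Du$.

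The polyconvex hull $K$ of the range of $Du$ is then a three-dimensional manifold near $Du(\Omega)$, and the rest of $K$ never has to be computed (Section~\ref{sec:pattern}). Blow-up arguments show that a solution of $Dv\in K$ which contains a piece of the network contains all of it (Section~\ref{sec:loc}). For solutions of $Dv\in K_\eps$ the position and the length-scale of the network may drift slowly, but the length-scale cannot decay fast enough for the network to have finite volume (Section~\ref{sec:prop}).

\section{Preliminaries and notation}

We write $|Y|$ for the Euclidean norm and $\|Y\|$ for the operator norm of a matrix, and $B_r=B_r(0)$. Points of $\R^3$ are $x=(x',z)$ with $x'\in\R^2$, and maps into $\R^3$ are $w=(w',w^3)$. We call $x'$ horizontal and $z$ vertical. For $Y\in\R^{3\times3}$, the upper left $2\times2$ block is $Y'$, and
\[
Y^c\coloneqq(Y_{13},Y_{23}),\qquad Y^r\coloneqq(Y_{31},Y_{32}).
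\]
The rotation $(\xi_1,\xi_2)\mapsto(-\xi_2,\xi_1)$ is denoted by $J$. Pointwise conditions on gradients are understood almost everywhere. For $a\in\R^3$ and $r\in\R\setminus\{0\}$ we set
\[
v_{a,r}(x)\coloneqq\frac{v(a+rx)-v(a)}r,\qquad\text{so that}\quad Dv_{a,r}(x)=Dv(a+rx).
\]

\subsection{Polyconvex sets}
Let $\Mbf(Y)$ be the list of all minors of $Y$, including its entries. The \emph{polyconvex hull} of a compact set $\Tcal$ is the compact set
\[
\{Y:\Mbf(Y)\in\conv\Mbf(\Tcal)\}.
\]
A compact set is \emph{polyconvex} if it equals its hull, and every hull is polyconvex. Minors are weak-$*$ continuous along uniformly Lipschitz sequences. Hence, for polyconvex $K$,
\begin{equation}\label{eq:closed}
Dv_j\in K_{\eps_j},\quad\eps_j\to0,\quad v_j\to v\text{ locally uniformly}\quad\Longrightarrow\quad Dv\in K.
\end{equation}

\subsection{A quadratic null Lagrangian}
The sum of the principal $2\times2$ minors of $Y\in\R^{3\times3}$ is
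\begin{equation}\label{eq:sigma}
\sigma(Y)=\det Y'+Y_{33}\tr Y'-Y^c\cdot Y^r .
\end{equation}
Suppose that $w$ is Lipschitz and $\sigma(Dw)\ge c|Dw|^2-\epsilon$, where $c>0$ and $\epsilon\ge0$. Let $\chi$ be a smooth cut-off function. Expanding the identity $\int\sigma(D(\chi w))=0$ and using Young's inequality gives the Caccioppoli inequality
\begin{equation}\label{eq:cacc}
\int\chi^2|Dw|^2\le C\int|w|^2|\nabla\chi|^2+C\epsilon\int\chi^2,\qquad C=C(c).
\end{equation}

Our local model is the conformal Killing field
\[
u_*(x)\coloneqq\big(zx',\tfrac12(z^2-|x'|^2)\big).
\]
It satisfies $|u_*(x)|=\frac12|x|^2$ and $\sigma(Du_*(x))=3z^2+|x'|^2$. In particular, $x\mapsto Du_*(x)$ is linear and injective, and $\sigma$ is positive definite on its range $P$.

\section{A periodic map with a rigid network}\label{sec:pattern}

\begin{proposition}[the periodic map]\label{prop:u}
There are $d\in(0,1]$, a map $u\in C^{1,1}(\R^3;\R^3)$ and a matrix $A_0\in Du(\R^3)$ with $\|A_0\|\ge1$, such that $u(x)-A_0x$ is periodic with respect to $\Lcal\coloneqq d\Z^2\times16\Z$. Moreover, there is a connected open set $\Omega$, invariant under $d\Z^2\times\{0\}$, on which $u$ is smooth and for which the following hold.
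\begin{enumerate}[\upshape(i)]
\item $\overline{B_{d/4}}\subset\Omega$, and $u=u_*$ on this ball.
\item There is $c>0$ such that, for all $x\in\R^3$ and $\bar x\in\Omega$,
\[
\sigma\big(Du(x)-Du(\bar x)\big)\ge c\dist(x-\bar x,\Lcal)^2.
\]
\item $(Du(x))'\xi\cdot J\xi\ge0$ for all $x\in\R^3$ and $\xi\in\R^2$, with equality if $x\in\Omega$.
\item If $\bar x\in\Omega$, $A\in\R^{3\times3}$, and $D^2u^i(\bar x)A$ is symmetric for $i=1,2,3$, then $A\in\R I$.
\end{enumerate}
\end{proposition}

\subsection{Construction}

\emph{Horizontal profiles.} Let $q_0=(0,0)$, $q_1=(\frac12,0)$, $q_2=(0,\frac12)$, and consider the planar arrays of discs
\[
F_k\coloneqq\{y:\dist(y,q_k+\Z^2)\le\tfrac13\},\qquad U_k\coloneqq\{y:\dist(y,q_k+\Z^2)<\tfrac25\}.
\]
Choose $\psi\in C^2([0,\infty))$, smooth with $\psi''>0$ on $(\frac13,\infty)$, such that $\psi'(r)=(r-\frac13)_+^2$ on a neighborhood of $[0,\frac13]$ and $\psi(r)=r^2/2$ for $r\ge\frac9{20}$. Put
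\[
\Psi_k(y)\coloneqq\tfrac12|y|^2+\sum_{q\in q_k+\Z^2}\Big(\psi(|y-q|)-\tfrac12|y-q|^2\Big),\qquad H_k\coloneqq D^2\Psi_k .
\]
On each disc of $F_k$, the gradient $\nabla\Psi_k$ equals the center of the disc. Nearby it differs from that center by $\dist(y,F_k)^2$. The Hessian $H_k$ is periodic and Lipschitz, vanishes on $F_k$, is positive definite elsewhere, and satisfies
\begin{equation}\label{eq:detHk}
\det H_k(y)\ge c\dist(y,F_k)^3 .
\end{equation}
Let $\mu_k$ be a smooth $\Z^2$-periodic function with $\mu_k(y)=\frac12|y-q_k|^2$ for $|y-q_k|\le\frac25$.

For $k=1,2$, the set $F_0\cap F_k$ consists of two disjoint lenses per period. The periodic field
\[
g_k\coloneqq J\nabla(\Psi_k-\Psi_0)
\]
equals $\frac12Je_k$ on one of them and $-\frac12Je_k$ on the other. Choose a smooth periodic function $h_k$ which is affine in a neighborhood of each lens and satisfies $\nabla h_k=g_k$ on $F_0\cap F_k$.

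\emph{Vertical profiles.} Let $\vartheta,\alpha,\tau,\omega:\R\to[0,1]$ be smooth, with
\begin{itemize}
\item $\vartheta=0$ on $(-\infty,1]$, $\vartheta'>0$ on $(1,4)$, and $\vartheta=1$ on $[4,\infty)$;
\item $\alpha=0$ on $(-\infty,2]$ and $\alpha=1$ on $[3,\infty)$;
\item $\tau=1$ on $[-5,5]$ and $\supp\tau\subset[-6,6]$;
\item $\omega=1$ on $[-6,6]$ and $\supp\omega\subset[-7,7]$.
\end{itemize}
Set $\vartheta_1(z)=\vartheta(z)$, $\vartheta_2(z)=\vartheta(-z)$ and $\vartheta_0=1-\vartheta_1-\vartheta_2$. Define $\alpha_0,\alpha_1,\alpha_2$ from $\alpha$ in the same way. Then $\vartheta_k$ has a positive lower bound on $\supp\alpha_k$. Let $a_k(z)\coloneqq z\,\omega(z)\alpha_k(z)$ and
\[
\Psi(y,z)\coloneqq(1-\tau(z))\tfrac12|y|^2+\tau(z)\sum_{k=0}^2\vartheta_k(z)\Psi_k(y),\qquad H\coloneqq D_y^2\Psi\ge0 .
\]

\emph{The map.} Given $0<d\le\eta\le1$, write $M=\eta/d$ and $x=(dy,z)$. For $|z|\le8$ define
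\begin{align*}
u'(x)&\coloneqq\eta\,J\nabla_y\Psi(y,z)+d\sum_{k=0}^2a_k(z)\nabla\mu_k(y),\\
u^3(x)&\coloneqq\tfrac12z^2\omega(z)-\eta d\sum_{k=1}^2\vartheta_k'(z)h_k(y)-d^2\sum_{k=0}^2a_k'(z)\mu_k(y).
\end{align*}
For $7\le|z|\le8$ this is the linear map $A_0x\coloneqq(MJx',0)$. We extend $u$ with period $16$ in $z$. Then $u\in C^{1,1}$, the map $u(x)-A_0x$ is $\Lcal$-periodic, and $\|A_0\|=M\ge1$.

\emph{The network.} Let
\[
\Omega\coloneqq\big\{(dy,z):|z|<\tfrac92,\ y\in\operatorname{int}F_k\text{ for every $k$ with }z\in\supp\vartheta_k\big\}.
\]
Over $|z|<1$ this open set consists of pillars, one for each disc of $F_0$. Going up, each pillar splits into two lens-shaped tubes at $z=1$. At $z=4$, tubes from pillars adjacent in the direction $e_1$ merge into a disc of $F_1$. Going down, the same happens in the direction $e_2$. Hence $\Omega$ is connected. In $\Omega$ the map $u$ is smooth and $H=0$. Property (i) can be read off from the formulas.

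\subsection{Proof of Proposition~\ref{prop:u}}
We prove (ii)--(iv) for small $\eta$ and large $M$. In this proof, the constants $c,C$ and those implicit in $O(\cdot)$ do not depend on $\eta$ and $d$. Fix $x=(dy,z)$ with $|z|\le8$ and $\bar x=(d\bar y,\bar z)\in\Omega$, and write
\[
Y=Du(x),\quad X=Du(\bar x),\quad s=z-\bar z,\quad\ell=\dist(y-\bar y,\Z^2)\le1.
\]
For (ii) it suffices to show that
\begin{equation}\label{eq:goal}
\sigma(Y-X)\ge c(s^2+d^2\ell^2).
\end{equation}

\emph{Step 1. Points away from the network.} Let $\Ncal\supset\Omega$ be the set of points with $|z|\le6$ such that $y\in U_k$ for every $k$ with $z\in\supp\alpha_k$. Outside $\Ncal$ we have $H\ge cI$. Moreover $Y'=MJH+O(1)$, while the other entries of $Y$ and all entries of $X$ are $O(1)$. Thus, for $x\notin\Ncal$,
\[
\sigma(Y-X)\ge cM^2-CM,\qquad Y'\xi\cdot J\xi\ge(cM-C)|\xi|^2 .
\]
This gives \eqref{eq:goal} and (iii) at such points when $M$ is large.

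\emph{Step 2. The gradient in $\Ncal$.} From now on let $x\in\Ncal$. Since $\sum_ka_k=z$, and $D^2\mu_k=I$ on $U_k$, we have
\begin{equation}\label{eq:blocks}
\begin{aligned}
Y'&=zI+MJH,&\quad Y^c&=\eta J\nabla_y\partial_z\Psi+d\sum_ka_k'\nabla\mu_k,\\
Y_{33}&=z-f(x),&\quad Y^r&=-Y^c+E(x),
\end{aligned}
\end{equation}
where
\[
f=\eta d\sum_{k=1}^2\vartheta_k''h_k+d^2\sum_{k=0}^2a_k''\mu_k,\qquad
E=\eta\Big(J\nabla_y\partial_z\Psi-\sum_{k=1}^2\vartheta_k'\nabla h_k\Big).
\]
The formula for $Y'$ completes the proof of (iii). For $|z|\le5$ we have
\[
E=\eta\sum_{k=1}^2\vartheta_k'\,(g_k-\nabla h_k),
\]
so $E=0$ in $\Omega$. Put $W\coloneqq Y^c-X^c$ and $\Delta f\coloneqq f(x)-f(\bar x)$. As $\tr(JH)=0$, formula \eqref{eq:sigma} gives
\[
\sigma(Y-X)=3s^2-2s\,\Delta f+M^2\det H+|W|^2-W\cdot E,
\]
with $H$ and $E$ evaluated at $x$. Setting $R\coloneqq s^2+|W|^2+M^2\det H$, we get
\begin{equation}\label{eq:lower}
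\sigma(Y-X)\ge\tfrac12R-|E|^2-|\Delta f|^2,\qquad|\Delta f|\le C\eta(|s|+d\ell).
\end{equation}
If $|z|>5$, then $|s|\ge\frac12$ and $|E|\le C\eta$, so \eqref{eq:goal} follows for small $\eta$. We treat $0\le z\le5$ below. For $-5\le z\le0$ the argument is the same, with $F_2$ in place of $F_1$ and the two horizontal directions interchanged.

\emph{Step 3. The error $E$.} Put
\[
t\coloneqq\eta\vartheta'(z),\qquad\rho\coloneqq\dist(y,F_0\cap F_1),\qquad b\coloneqq t\rho^2 .
\]
Let $\varsigma(y)=1$ if $y_1\in[0,\frac12)+\Z$, and $\varsigma(y)=-1$ otherwise. On the lenses $g_1=\nabla h_1=\frac12\varsigma e_2$. By the behavior of $\nabla\Psi_0$, $\nabla\Psi_1$ and $h_1$ near the lenses,
\begin{equation}\label{eq:g}
|g_1-\tfrac12\varsigma e_2|+|\nabla h_1-\tfrac12\varsigma e_2|\le C\rho^2,\qquad\text{hence}\quad|E|\le Cb .
\end{equation}
We claim that
\begin{equation}\label{eq:b}
b^2\le C\eta\,(R+d^2\ell^2).
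\end{equation}
If $\bar z\notin(1,4)$, then $\vartheta'(\bar z)=0$. Thus $t\le C\eta|s|$, and \eqref{eq:b} is clear.

Suppose that $\bar z\in(1,4)$. Then $\bar y\in F_0\cap F_1$, so $\rho\le\ell$. The circles bounding $F_0$ and $F_1$ meet transversally, whence $\rho\le C(\dist(y,F_0)+\dist(y,F_1))$. Since $H\ge\min\{\vartheta,1-\vartheta\}(H_0+H_1)$, estimate \eqref{eq:detHk} yields
\[
\sqrt{\det H}\ge c\min\{\vartheta,1-\vartheta\}\,\rho^{3/2}\ge c\,\vartheta'(z)^2\rho^{3/2}.
\]
Here we used that $(\phi')^2\le2\|\phi''\|_\infty\,\phi$ for non-negative $\phi\in C^2(\R)$. Consequently
\[
b^2\le C\eta^2\rho^{5/2}\sqrt{\det H}\le C\eta\,(d\ell)\big(M\sqrt{\det H}\big),
\]
which proves \eqref{eq:b}.

\emph{Step 4. The horizontal distance.} We claim that
\begin{equation}\label{eq:ell}
d\ell\le C(|W|+|s|+b).
\end{equation}
We may assume that $|s|<\frac1{10}$. The expression for $Y^c$ in \eqref{eq:blocks} is uniformly Lipschitz in $z$, so
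\[
W=t\big(g_1(y)-g_1(\bar y)\big)+d\,V+O(|s|),\qquad V\coloneqq\sum_ka_k'(z)\big(\nabla\mu_k(y)-\nabla\mu_k(\bar y)\big).
\]
Call the pair $x,\bar x$ \emph{split} if $\bar z\in(1,4)$ and $\varsigma(y)\ne\varsigma(\bar y)$. Use \eqref{eq:g} if $\bar z\in(1,4)$, and $t\le C|s|$ otherwise, to obtain
\begin{equation}\label{eq:W}
W=\begin{cases}d\,V\pm te_2+O(|s|+b)&\text{if the pair is split},\\ d\,V+O(|s|+b)&\text{otherwise}.\end{cases}
\end{equation}

Suppose first that $z\le\frac32$ or $z\ge\frac72$, and let $k=0$ or $k=1$ respectively. Then $a_k'(z)=1$, the other coefficients in $V$ vanish, $y\in U_k$ and $\bar y\in F_k$. After integer translations, $y$ and $\bar y$ lie within distance $\frac25$ of $q_k$, and $V=y-\bar y$. This gives \eqref{eq:ell} unless the pair is split. In that case $y$ and $\bar y$ lie on opposite sides of the line $q_k+\R e_2$, and the lens containing $\bar y$ is at distance $\frac16$ from that line. Hence $|V_1|\ge\frac16$, and the first component of \eqref{eq:W} gives \eqref{eq:ell}.

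Suppose next that $\frac32<z<\frac72$. Then $t\ge c\eta=cMd$ and $\bar z\in(1,4)$. If $\rho\ge\frac1{20}$, then $b\ge cd$ and we are done. If the pair is split, then \eqref{eq:ell} follows from \eqref{eq:W} for large $M$, because $|V|\le C$. In the remaining case, an integer translate of $y$ is within distance $\frac1{20}$ of the lens containing $\bar y$. Since $\frac13+\frac1{20}<\frac25$ and $a_0'+a_1'=1$, we have $V=y-\bar y$ for this translate. This proves \eqref{eq:ell}.

\emph{Step 5. Conclusion.} For small $\eta$, inequalities \eqref{eq:b} and \eqref{eq:ell} combine to give $b^2\le C\eta R$ and $d^2\ell^2\le CR$. By \eqref{eq:lower} and \eqref{eq:g},
\[
\sigma(Y-X)\ge(\tfrac12-C\eta)R\ge c(s^2+d^2\ell^2).
\]
This proves (ii).

Differentiating \eqref{eq:blocks} in $\Omega$, where $H=0$ and $E=0$, shows that $D^2u=D^2u_*+O(\eta)$ there. Property (iv) says that the map sending $A$ to the three skew parts of the matrices $D^2u^i(\bar x)A$ is injective on trace-free matrices. This is an open condition, so it suffices to check it for $u_*$, whose Hessians are
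\[
e_1\otimes e_3+e_3\otimes e_1,\qquad e_2\otimes e_3+e_3\otimes e_2,\qquad\operatorname{diag}(-1,-1,1).
\]
The first forces $A_{12}=A_{32}=0$ and $A_{11}=A_{33}$. The second forces $A_{21}=A_{31}=0$ and $A_{22}=A_{33}$. The third then forces $A_{13}=A_{23}=0$.\qed

\subsection{The polyconvex hull}
From now on $u$ is fixed, and constants may depend on it. Set
\[
\Tcal\coloneqq Du(\R^3),\qquad\Sigma\coloneqq Du(\Omega),\qquad K\coloneqq\text{the polyconvex hull of }\Tcal .
\]
By Proposition~\ref{prop:u}(ii) and the Lipschitz continuity of $Du$,
\begin{equation}\label{eq:bilip}
c\dist(x-\bar x,\Lcal)\le|Du(x)-Du(\bar x)|\le C\dist(x-\bar x,\Lcal)
\end{equation}
for $x\in\R^3$ and $\bar x\in\Omega$. The proof of the next lemma is a local version of an argument of \v Sver\'ak \cite{Sverak}.

\begin{lemma}[structure of $K$]\label{lem:K}
The set $\Sigma$ is relatively open in $K$. For all $Y\in K$, $X\in\Sigma$ and $\xi\in\R^2$,
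\begin{equation}\label{eq:K}
\sigma(Y-X)\ge c|Y-X|^2,\qquad(Y-X)'\xi\cdot J\xi\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
For $Y\in\Tcal$, both inequalities follow from Proposition~\ref{prop:u} and \eqref{eq:bilip}. For $Y\in K$ there is a probability measure $\mu$ on $\Tcal$ with $\int\Mbf\dd\mu=\Mbf(Y)$. Since $\sigma(\cdot-X)$ is an affine function of the minors,
\begin{equation}\label{eq:var}
\sigma(Y-X)=\int\sigma(Z-X)\dd\mu(Z)\ge c\int|Z-X|^2\dd\mu(Z)\ge c|Y-X|^2 .
\end{equation}
The second inequality in \eqref{eq:K} is affine in $Y$, so it also passes to $K$.

Fix $X\in\Sigma$. By \eqref{eq:bilip} there is $r>0$ with $\Tcal\cap B_{2r}(X)\subset\Sigma$. Let $Y$ and $\mu$ be as above, and put $m=\mu(\Tcal\setminus B_{2r}(X))$. The function $\sigma(Z_1-Z_2)$ on $\Tcal\times\Tcal$ is at least $c|Z_1-Z_2|^2$ as soon as one of its arguments lies in $B_{2r}(X)$. Therefore
\[
0=2\Big(\int\sigma\dd\mu-\sigma(Y)\Big)=\iint\sigma(Z_1-Z_2)\dd\mu\dd\mu\ge cr^2m\,\mu(B_r(X))-Cm^2 .
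\]
If $Y$ is close to $X$, then $\mu(B_r(X))$ is close to $1$ by \eqref{eq:var}, and the last inequality forces $m=0$. The vanishing of the double integral then shows that $\mu$ is a Dirac mass. Hence $Y\in\Sigma$.
\end{proof}

\section{Localization and unique continuation}\label{sec:loc}

\subsection{Localization near the network}
The proof of the next lemma follows the blow-up method of partial regularity theory, see \cite{Evans}. We use the following consequence of Proposition~\ref{prop:u}(iv). Let $\phi$ be a vector field on a ball, and suppose that the matrices $D^2u^i\,D\phi$ are symmetric, the Hessians being evaluated at points of $\Omega$. Then $D\phi$ is a scalar multiple of $I$. Each component $\phi_i$ thus depends on $x_i$ alone, and the scalar is constant. That is,
\begin{equation}\label{eq:homothety}
\phi(x)=p+\lambda x\qquad\text{for some }p\in\R^3,\ \lambda\in\R .
\end{equation}
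This applies to $\phi\in W^{1,2}_{\mathrm{loc}}$. By mollification it also applies to $\phi\in L^2$ if the Hessians are evaluated at a fixed point.

\begin{lemma}[local rigidity]\label{lem:local}
Let $B\subset\Omega$ be a closed ball with center $\bar x$ and radius at most $d/4$, and let $X=Du(\bar x)$. There is $\delta>0$ with the following property. If $v$ is Lipschitz on $B_1$, $Dv\in K$ and $|v(x)-Xx|\le\delta$ on $B_1$, then there are $p\in\R^3$ and $\lambda\in\R$ such that
\[
p+\lambda x\in B\quad\text{and}\quad Dv(x)=Du(p+\lambda x)\qquad\text{for all }x\in B_{1/4}.
\]
\end{lemma}

\begin{proof}
For $x_0\in B$, let $T_{x_0}$ be the range of the linear map $\xi\mapsto\partial_\xi Du(x_0)$. By \eqref{eq:bilip}, this map is injective, uniformly in $x_0$. By Lemma~\ref{lem:K} and \eqref{eq:bilip}, every $Y\in K$ close enough to $Du(x_0)$ equals $Du(x)$ for some $x$ with $|x-x_0|\le C|Y-Du(x_0)|$. Taylor's formula and the compactness of $B$ and $K$ give
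\begin{equation}\label{eq:quad}
\dist(Y-Du(x_0),T_{x_0})\le C|Y-Du(x_0)|^2\qquad(Y\in K,\ x_0\in B).
\end{equation}

\emph{Step 1. Decay of the excess.} We claim that there are $\beta\in(0,\frac14)$ and $\delta_1>0$ with the following property. If $Dv\in K$ in a ball $B_r(a)$, $X_0\in Du(B)$ and
\[
\mathcal E^2\coloneqq\fint_{B_r(a)}|Dv-X_0|^2\le\delta_1^2,
\]
then there is $X_1\in\Sigma$ with $\fint_{B_{\beta r}(a)}|Dv-X_1|^2\le\frac14\mathcal E^2$.

We may take $a=0$ and $r=1$. Suppose that, for a given $\beta$, the claim fails for maps $v_j$ and matrices $Du(x_j)$, with $0<\mathcal E_j\to0$ and $x_j\to x_\infty\in B$. For suitable constants $c_j$, a subsequence of
\[
w_j(x)\coloneqq\mathcal E_j^{-1}\big(v_j(x)-Du(x_j)x-c_j\big)
\]
converges to a map $w$, weakly in $W^{1,2}(B_1)$ and strongly in $L^2(B_1)$. By \eqref{eq:quad} we have $\int_{B_1}\dist(Dw_j,T_{x_j})\le C\mathcal E_j$, so $Dw\in T_{x_\infty}$. Thus $\nabla w^i=D^2u^i(x_\infty)\phi$ for a field $\phi$ with $\|\phi\|_{L^2}\le C$. By \eqref{eq:homothety}, $\phi=p+\lambda x$, and so $w$ is a quadratic polynomial with $|D^2w|\le C$.

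Put $Z_j=Du(x_j+\mathcal E_jp)$, which lies in $\Sigma$ for large $j$. Then $(Z_j-Du(x_j))/\mathcal E_j\to Dw(0)$. By \eqref{eq:K} and \eqref{eq:cacc},
\[
\limsup_{j\to\infty}\frac1{\mathcal E_j^2}\fint_{B_\beta}|Dv_j-Z_j|^2\le\frac C{\beta^2}\fint_{B_{2\beta}}|w(x)-w(0)-Dw(0)x|^2\le C\beta^2,
\]
with $C$ independent of $\beta$. This is a contradiction if $\beta$ is small.

\emph{Step 2. Continuity of $Dv$.} By \eqref{eq:cacc}, $\fint_{B_{1/4}(a)}|Dv-X|^2\le C\delta^2$ for every $a\in B_{1/4}$. In Step~1 we necessarily have $|X_1-X_0|\le C\mathcal E$, and $Du(B)$ is a neighborhood of $X$ in $\Sigma$. For small $\delta$ we can therefore iterate Step~1 indefinitely at every such $a$. By Campanato's criterion, $Dv$ is continuous on $B_{1/4}$, and $|Dv-X|\le C\delta$ there. Hence $Dv=Du\circ\phi$ for a continuous map $\phi:B_{1/4}\to B$.

\emph{Step 3. Identification of $\phi$.} Now $Dv\in\Sigma$ on $B_{1/4}$, so \eqref{eq:K} and \eqref{eq:cacc} apply to the differences $v(\cdot+h)-v$, which are $O(|h|)$. It follows that $v\in W^{2,2}_{\mathrm{loc}}(B_{1/4})$, and $\phi\in W^{1,2}_{\mathrm{loc}}$ by \eqref{eq:bilip}. The matrices $D^2u^i(\phi)D\phi=D^2v^i$ are symmetric, and \eqref{eq:homothety} finishes the proof.
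\end{proof}

\subsection{A Liouville theorem}
Lemma~\ref{lem:local} alone does not prevent a tube of the network from ending abruptly. This is excluded by the second inequality in \eqref{eq:K}.

\begin{lemma}[half-spaces]\label{lem:half}
Let $w:\R^3\to\R^3$ be Lipschitz, with $\sigma(Dw)\ge c|Dw|^2$ for some $c>0$ and $(Dw)'\xi\cdot J\xi\ge0$ for all $\xi\in\R^2$. If $w$ vanishes on a half-space, then $w\equiv0$.
\end{lemma}

\begin{proof}
The two inequalities are invariant under a simultaneous rotation of the domain and the target about the vertical axis. They also pass to locally uniform limits of translates of $w$. Write $w'=Jm$, that is, $m=(w^2,-w^1)$. The second inequality says that $m$ is monotone on every horizontal plane:
\begin{equation}\label{eq:mono}
\big(m(x',z)-m(y',z)\big)\cdot(x'-y')\ge0 .
\end{equation}
If $m_2$ does not depend on $x'$, then $\partial_2m_1=0$, because the symmetric part of $D_{x'}m$ is positive semi-definite and has a vanishing diagonal entry. It is enough to prove that $Dw'=0$. Indeed, then $\sigma(Dw)=0$ and so $Dw=0$.

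\emph{Case 1. The boundary of the half-space is not horizontal.} After a rotation, the half-space is invariant under translations along $e_2$. It meets every horizontal plane. In \eqref{eq:mono}, take $(y',z)$ in the half-space and let $y_2\to\pm\infty$. This gives $m_2=0$. Hence $w^1=0$, $\partial_2w^2=0$, and
\[
c|\nabla w^2|^2\le\sigma(Dw)=-\partial_3w^2\,\partial_2w^3 .
\]
On almost every line parallel to $e_2$, the gradient $\nabla w^2$ is constant. Also $w^3$ is bounded there, because the line is at constant distance from the half-space. Averaging along the line gives $\nabla w^2=0$.

\emph{Case 2. The boundary is horizontal.} Now $w$ is bounded on every horizontal slab. Let $S(z)\coloneqq\sup_{y'}m_2(y',z)$. Replace $x'$ by $x'+te_2$ in \eqref{eq:mono} and divide by $t$. This shows that $m_2(x'+te_2,z)\to S(z)$ as $t\to\infty$.

Let $\tilde w$ be a subsequential limit of $w(\cdot+te_2)$ as $t\to\infty$. Then $\tilde m_2=S(z)$. Thus $\tilde m_1$ does not depend on $x_2$, and it is bounded and non-decreasing in $x_1$. Let $\hat w$ be a subsequential limit of $\tilde w(\cdot+te_1)$ as $t\to\infty$. Then $\hat w'$ depends on $z$ alone, and $\hat m_2=S(z)$. Therefore
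\[
c|\partial_z\hat w'|^2\le\sigma(D\hat w)=-\partial_z\hat w'\cdot\nabla_{x'}\hat w^3 .
\]
Averaging over large horizontal discs gives $\partial_z\hat w'=0$. Since $\hat w$ vanishes on the half-space, $\hat w'=0$ and $S=0$. Hence $m\cdot e_2\le0$. By rotation, $m\cdot e\le0$ for every $e\in\R^2$, so $m=0$.
\end{proof}

\subsection{Unique continuation}

\begin{proposition}[global rigidity]\label{prop:uc}
Let $v:\R^3\to\R^3$ be Lipschitz with $Dv\in K$. Let $p\in\R^3$, $\lambda\in\R$ and $G\coloneqq\{x:p+\lambda x\in\Omega\}$. If $Dv(x)=Du(p+\lambda x)$ on some ball in $G$, then this holds on all of $G$. In particular, $v$ is affine if $\lambda=0$, and $v_{-p/\lambda,1/\lambda}=u$ on $\Omega$ if $\lambda\ne0$.
\end{proposition}

\begin{proof}
Let $\tilde u$ be the map with $D\tilde u(x)=Du(p+\lambda x)$ which agrees with $v$ on the given ball. Let $G_0$ be the interior of $\{x\in G:v=\tilde u\}$, and suppose that $G_0\ne G$. Since $G$ is connected, there is an open ball $B'\subset G_0$ with a boundary point $a\in G\setminus G_0$.

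Put $X=D\tilde u(a)\in\Sigma$. Along a sequence $r\searrow0$, the maps $v_{a,r}$ converge locally uniformly to a map $Xx+w(x)$, where $w$ vanishes on a half-space. By \eqref{eq:closed}, \eqref{eq:K} and Lemma~\ref{lem:half}, we have $w=0$. Hence Lemma~\ref{lem:local} applies to $v_{a,r}$ for some small $r$, and $Dv(x)=Du(\tilde p+\tilde\lambda x)$ near $a$. Comparing the two expressions for $Dv$ in $B'$ and using \eqref{eq:bilip}, we find $\tilde\lambda=\lambda$ and $\tilde p-p\in\Lcal$. Thus $v=\tilde u$ near $a$, which contradicts $a\notin G_0$.
\end{proof}

\section{Approximate solutions}\label{sec:prop}

Let $\delta_*$ be the constant of Lemma~\ref{lem:local} for the ball $B=\overline{B_{d/4}}$, for which $X=Du_*(0)=0$. Fix $0<\varrho<\min\{d/4,\delta_*\}$. Throughout this section $\eps\le1$, and all maps are Lipschitz maps from $\R^3$ to $\R^3$.

\subsection{Position and length-scale of the network}

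\begin{definition}[frames]
A pair $(a,r)\in\R^3\times(\R\setminus\{0\})$ is a \emph{$\delta$-frame} of $v$ if $\|v_{a,r}-u\|_{L^\infty(B_\varrho)}<\delta$. For $e\in\{\pm e_1,\pm e_2\}$, the \emph{deviation} of a second pair $(\tilde a,\tilde r)$ from the expected neighbor of $(a,r)$ in the direction $e$ is
\[
\dev_e\big((a,r),(\tilde a,\tilde r)\big)\coloneqq\frac{|\tilde a-a-rde|}{|r|d}+\frac{|\tilde r-r|}{|r|}.
\]
\end{definition}

\begin{lemma}[neighboring frames]\label{lem:frames}
Let $0<\theta<\frac1{10}$. For every sufficiently small $\delta>0$ there is $\eps>0$ with the following property. If $Dv\in K_\eps$, $(a,r)$ is a $\delta$-frame of $v$ and $e\in\{\pm e_1,\pm e_2\}$, then
\begin{enumerate}[\upshape(i)]
\item some $\delta$-frame of $v$ has deviation less than $\theta$;
\item every $\delta$-frame of $v$ with deviation at most $\frac1{10}$ has deviation less than $\theta$.
\end{enumerate}
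\end{lemma}

\begin{proof}
Replacing $v$ by $v_{a,r}$, we may assume that $(a,r)=(0,1)$ and $v(0)=0$.

Suppose that (ii) fails along sequences $\delta_j,\eps_j\to0$. In the limit we obtain a map $v$ and a pair $(\tilde a,\tilde r)$ with deviation in $[\theta,\frac1{10}]$, such that $Dv\in K$ and $v=v_{\tilde a,\tilde r}=u$ on $B_\varrho$. By Proposition~\ref{prop:uc}, $v=u$ on $\Omega$. Since $|\tilde a-de|\le d/10$, periodicity gives
\[
Du_*(\tilde a-de+\tilde rx)=Du_*(x)\qquad\text{for small }x.
\]
Hence $(\tilde a,\tilde r)=(de,1)$, a contradiction. So (ii) holds for all small $\delta$ and $\eps$.

For (i), consider first maps $v_j$ with $Dv_j\in K$ and $v_j\to u$ uniformly on $B_\varrho$. Since $|u_{0,\varrho}|\le\varrho/2<\delta_*$ on $B_1$, Lemma~\ref{lem:local} gives $Dv_j(x)=Du_*(p_j+\lambda_jx)$ on $B_{\varrho/4}$ for large $j$. Necessarily $p_j\to0$ and $\lambda_j\to1$. By Proposition~\ref{prop:uc}, the following therefore holds if $\delta$ is small. Whenever $Dv\in K$ and $\|v-u\|_{L^\infty(B_\varrho)}\le\delta$, there is a pair $(a_0,r_0)$ with
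\[
v_{a_0,r_0}=u\text{ on }\Omega,\qquad|a_0|/d+2|r_0-1|<\theta .
\]
The pair $(\tilde a,\tilde r)=(a_0+r_0de,r_0)$ then has deviation less than $\theta$, and $v_{\tilde a,\tilde r}=u$ on $\Omega$ by periodicity.

Fix such a $\delta$, and suppose that (i) fails for maps $v_j$ with $Dv_j\in K_{\eps_j}$ and $\eps_j\to0$. A subsequence converges locally uniformly to a map $v$ of the kind just considered. The corresponding pair $(\tilde a,\tilde r)$ is a $\delta$-frame of $v_j$ for large $j$, a contradiction.
\end{proof}

We say that $v$ is \emph{admissible with background $A$} if $|\{Dv\ne A\}|<\infty$. This property is inherited by all the maps $v_{a,r}$.

\begin{proposition}[absence of frames]\label{prop:noframe}
There are $\delta,\eps_1>0$ such that no admissible map $v$ with $Dv\in K_{\eps_1}$ has a $\delta$-frame.
\end{proposition}

\begin{proof}
Let $\theta$ be a small absolute constant. Take $\delta$ and $\eps_1=\eps$ from Lemma~\ref{lem:frames}, with $\delta$ so small that the distance in $L^1(B_\varrho)$ from $u_*$ to the affine maps exceeds $2\delta|B_\varrho|$. Suppose that $v$ has background $A$ and has a $\delta$-frame $(a_0,r_0)$. Replacing $v$ by $v_{a_0,r_0}$, we may assume that $r_0>0$.

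\emph{Step 1. A lattice of frames.} We construct $\delta$-frames $(a_k,r_k)$, $k\in\Z^2$, with $r_k>0$ and
\begin{equation}\label{eq:lattice}
\dev_e\big((a_k,r_k),(a_{k+e},r_{k+e})\big)<\theta\qquad\text{for all }k\text{ and }e.
\end{equation}
Use Lemma~\ref{lem:frames}(i) to choose them first along the row $k_2=0$, and then along each column. If \eqref{eq:lattice} holds for an edge of $\Z^2$, then the reversed edge has deviation at most $C\theta$, with $C$ an absolute constant. If it holds for three sides of a unit square, then the fourth side has deviation at most $C\theta$. In both cases Lemma~\ref{lem:frames}(ii) improves the bound to $\theta$. Induction on $|k_2|$ gives \eqref{eq:lattice}.

\emph{Step 2. Disjoint balls.} Cut each unit square of $\Z^2$ along a diagonal. Let $\Phi:\R^2\to\R^2$ be affine on each triangle, with $\Phi(k)=a_k'/d$, where $a_k'$ is the horizontal part of $a_k$. On a triangle with vertex $k$ we have $\|D\Phi-r_kI\|\le C\theta r_k$. For small $\theta$ it follows that
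\begin{equation}\label{eq:qc}
D\Phi\,\xi\cdot\xi\ge\tfrac12r_k|\xi|^2,\qquad\|D\Phi\|^2\le2\det D\Phi\le4r_k^2 .
\end{equation}
Integrating the first inequality along segments shows that $\Phi$ is injective, and that $|\Phi(k)-\Phi(l)|\ge\frac14(r_k+r_l)$ for $k\ne l$. Since $\varrho<d/4$, the balls $B_{\varrho r_k}(a_k)$ are pairwise disjoint.

By the choice of $\delta$ and Poincar\'e's inequality, $\int_{B_\varrho}|Dv_{a_k,r_k}-A|\ge c$. The integrand is bounded independently of $k$. Thus $Dv\ne A$ on a subset of $B_{\varrho r_k}(a_k)$ of measure at least $cr_k^3$, and therefore
\begin{equation}\label{eq:cubes}
\sum_{k\in\Z^2}r_k^3<\infty .
\end{equation}

\emph{Step 3. Growth of the area.} Let $\mathcal A(R)\coloneqq\int_{\{|y|<R\}}\det D\Phi$. The planar isoperimetric inequality, the Cauchy--Schwarz inequality and \eqref{eq:qc} give, for almost every $R$,
\[
\mathcal A(R)\le\frac1{4\pi}\Big(\int_{\{|y|=R\}}\|D\Phi\|\Big)^2\le\frac R2\int_{\{|y|=R\}}\|D\Phi\|^2\le R\,\mathcal A'(R).
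\]
Hence $\mathcal A(R)\ge\mathcal A(1)R$ for $R\ge1$, and $\mathcal A(1)>0$. On the other hand, by \eqref{eq:qc}, \eqref{eq:cubes} and H\"older's inequality,
\[
\mathcal A(R)\le C\sum_{|k|\le R+2}r_k^2\le CR^{2/3}\qquad(R\ge1).
\]
This is a contradiction for large $R$.
\end{proof}

\subsection{A barrier in matrix space}
Recall that $P$ is the range of $Du_*$. By Lemma~\ref{lem:K} and \eqref{eq:bilip}, we can fix $\gamma>0$ such that
\begin{equation}\label{eq:gamma}
12\gamma\le\min\{\delta_*,1\},\qquad K\cap\{Y:\|Y\|\le12\gamma\}\subset P .
\end{equation}
All three theorems rest on the following estimate. It says that the gradient of an admissible map can cross a small spherical shell about the origin only on a relatively small set.

\begin{proposition}[barrier]\label{prop:barrier}
For every $\kappa\in(0,1)$ there is $\eps>0$ such that every admissible map $v$ with background $A$ and $Dv\in K_\eps$ satisfies
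\begin{align}
|\{\|Dv\|\le\gamma\}|&\le\kappa\,|\{\gamma<\|Dv\|<3\gamma\}|&&\text{if }\|A\|\ge4\gamma,\label{eq:in}\\
|\{\|Dv\|\ge7\gamma\}|&\le\kappa\,|\{5\gamma<\|Dv\|<7\gamma\}|&&\text{if }\|A\|<4\gamma.\label{eq:out}
\end{align}
\end{proposition}

\begin{proof}
Let $s=2\gamma$ in the first case and $s=6\gamma$ in the second. Denote by $T$ the set on the left-hand side and by $S$ the set on the right-hand side. They are disjoint, and $|S|<\infty$.

\emph{Step 1. Selection of radii.} Let $a\in T$ be a point of differentiability of $v$. The continuous function $r\mapsto\|v_{a,r}\|_{L^\infty(B_1)}$ tends to $\|Dv(a)\|$ as $r\searrow0$. By admissibility it tends to $\|A\|$ as $r\to\infty$. Hence there is $r>0$ with
\begin{equation}\label{eq:radius}
\|v_{a,r}\|_{L^\infty(B_1)}=s .
\end{equation}

\emph{Step 2. Blow-up.} We claim that, if $\eps$ is small, \eqref{eq:radius} implies
\begin{equation}\label{eq:density}
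|B_{5r}(a)\setminus S|\le\tfrac\kappa2|B_r|.
\end{equation}
Otherwise, after rescaling, there are admissible maps $v_j$ which violate \eqref{eq:density} for $a=0$ and $r=1$, and which satisfy $v_j(0)=0$, $\|v_j\|_{L^\infty(B_1)}=s$ and $Dv_j\in K_{\eps_j}$ with $\eps_j\to0$. A subsequence converges locally uniformly to a map $w$ with $Dw\in K$ and $\|w\|_{L^\infty(B_1)}=s\le\delta_*$.

By Lemma~\ref{lem:local} and Proposition~\ref{prop:uc} there are two possibilities. The first is that $w_{a_0,r_0}=u$ on $\Omega$ for some pair $(a_0,r_0)$. This pair is then a $\delta$-frame of $v_j$ for large $j$, contrary to Proposition~\ref{prop:noframe}. The second is that $w(x)=Xx$ on $\R^3$, with $X\in\Sigma$ and $\|X\|=s$. By \eqref{eq:K},
\[
\sigma(Dv_j-X)\ge c|Dv_j-X|^2-C\eps_j,
\]
so \eqref{eq:cacc} gives $Dv_j\to X$ in $L^2(B_5)$. Thus $v_j$ satisfies \eqref{eq:density} for large $j$, which is again a contradiction.

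\emph{Step 3. Covering.} By \eqref{eq:density}, the set $S$ fills at least half of each ball chosen in Step~1. In particular the radii are bounded. Vitali's lemma yields disjoint balls $B_{r_i}(a_i)$ among them such that the balls $B_{5r_i}(a_i)$ cover almost all of $T$. Hence
\[
|T|\le\sum_i|B_{5r_i}(a_i)\setminus S|\le\frac\kappa2\sum_i|B_{r_i}|\le\kappa|S|.\qedhere
\]
\end{proof}

\section{Proofs of the main results}

We first take $N=n=3$, and work with the set $K$ of Section~\ref{sec:pattern} and with $A_0$ in the role of the zero matrix. The statements in the introduction follow on subtracting $A_0$ from $K$ and $A_0x$ from all maps. Translations preserve polyconvexity and commute with taking hulls.

Let $\nu$ be the distribution of $Du$ over a period cell. It has barycenter $A_0$ and support $\Tcal$, which is connected and contains $A_0$. Since $Du(0)=0$,
\[
c_0\coloneqq\tfrac13\,\nu(\{Y:\|Y\|<\gamma\})>0 .
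\]
Note that $\|A_0\|\ge12\gamma$ by \eqref{eq:gamma}.

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:YM}}
Let $\eps_0$ be given by Proposition~\ref{prop:barrier} for $\kappa=c_0/2$. Choose $\chi_j\in C_c^\infty(Q;[0,1])$ with $|\nabla\chi_j|\le Cj$, and with $\chi_j=1$ at the points of $Q$ at distance more than $1/j$ from $\partial Q$. Set
\[
u_j(x)\coloneqq A_0x+\chi_j(x)\big(j^{-1}u(jx)-A_0x\big).
\]
The expression in parentheses is $O(1/j)$, so the maps $u_j$ are uniformly Lipschitz. We have $Du_j\in\Tcal$ outside a set of measure $O(1/j)$, and so \eqref{eq:L1} holds. By periodicity, $(Du_j)$ generates $\nu$ on $Q$. After discarding finitely many terms, $|\{\|Du_j\|<\gamma\}|\ge2c_0$.

Suppose that $Dv\in K_{\eps_0}$ and $|\{v\ne u_j\}|<c_0$. Since $Dv=Du_j$ on $\{v=u_j\}$, we have
\[
|\{Dv\ne A_0\}|\le2\qquad\text{and}\qquad|\{\|Dv\|<\gamma\}|>c_0=2\kappa .
\]
This contradicts \eqref{eq:in} and proves Theorem~\ref{thm:main}.

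If $\varphi\in W_0^{1,\infty}(Q;\R^3)$ and $A_0+D\varphi\in K_{\eps_0}$, then \eqref{eq:in} gives $|\{\|A_0+D\varphi\|<\gamma\}|\le c_0/2$. Along a sequence generating $\nu$, the lower limit of this quantity would be at least $3c_0$. This proves Theorem~\ref{thm:YM}.\qed

\subsection{Proof of Theorem~\ref{thm:ext}}
Let $q(Y)\coloneqq\dist(Y,P)^2$. Since $\sigma$ is positive definite on $P$, we have $\sigma+Cq\ge c|\cdot|^2$. Hence, for compactly supported Lipschitz maps $\varphi$,
\begin{equation}\label{eq:korn}
\int q(D\varphi)\ge c_1\int|D\varphi|^2,\qquad c_1>0.
\end{equation}
Choose smooth functions $\chi,\zeta:\R^{3\times3}\to[0,1]$ with
\begin{gather*}
\supp\chi\subset\{\|Y\|<9\gamma\},\qquad\chi=1\text{ on }\{\|Y\|\le8\gamma\},\\
\supp\zeta\subset\{\|Y\|<\gamma\},\qquad\zeta(0)=1 .
\end{gather*}
Set $G\coloneqq\chi q$ and
\[
F(Y)\coloneqq|Y|^2+\Lambda\,G(Y)-L\,\zeta(Y).
\]
We choose the constants in the order $L$, $\Lambda$, $\kappa$, $\eps$. Below, $C$ depends on none of them.

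\emph{Step 1. Failure of Jensen's inequality.} By \eqref{eq:gamma}, $G$ vanishes on $K$. Also $\zeta(A_0)=0$ and $\int\zeta\dd\nu>0$. Fix $L$ so large that $\int F\dd\nu<F(A_0)$. Every quasiconvex function on $\R^{3\times3}$ satisfies the opposite weak inequality, because $\nu$ is the distribution of a periodic gradient with mean $A_0$. Hence $F|_K$ is not a uniform limit of restrictions of such functions.

\emph{Step 2. The Taylor remainder of $G$.} For a smooth function $g$ write
\[
R_g(A,Y)\coloneqq g(Y)-g(A)-Dg(A)\cdot(Y-A).
\]
We claim that, if $\eps\le\gamma$,
\begin{equation}\label{eq:RG}
R_G(A,Y)\ge-C\eps|Y-A|^2\qquad(A,Y\in K_\eps).
\end{equation}
By \eqref{eq:gamma}, every $Y\in K_\eps$ with $\|Y\|\le11\gamma$ is within distance $\eps$ of $P$. Thus $|G|+|DG|\le C\eps$ on $K_\eps$, which gives \eqref{eq:RG} if $|Y-A|\ge\gamma$. If $|Y-A|<\gamma$, then the segment $[A,Y]$ either misses $\supp\chi$ or stays within distance $\eps$ of $P$. In both cases $D^2G\ge-C\eps$ along it, and \eqref{eq:RG} follows.

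\emph{Step 3. Quasiconvexity near $K$.} Let $\varphi$ be Lipschitz and compactly supported, let $v=Ax+\varphi$, and suppose that $Dv\in K_\eps$. In particular $A\in K_\eps$. Put $\mathcal D=\int|D\varphi|^2$. Since $\int D\varphi=0$,
\[
\mathcal I\coloneqq\int\big(F(Dv)-F(A)\big)=\mathcal D+\Lambda\int R_G(A,Dv)-L\int R_\zeta(A,Dv).
\]
Let $S$ and $T$ be as in the proof of Proposition~\ref{prop:barrier}. On $S$ we have $|D\varphi|\ge\gamma$. Thus $|T|\le\kappa\gamma^{-2}\mathcal D$, provided that $\eps$ is small in terms of $\kappa$.

If $\|A\|\ge4\gamma$, then $R_\zeta(A,Dv)=\zeta(Dv)$ is at most $1$ and vanishes outside $T$. By \eqref{eq:RG},
\[
\mathcal I\ge\big(1-C\Lambda\eps-L\kappa\gamma^{-2}\big)\mathcal D .
\]
If $\|A\|<4\gamma$, then $R_G(A,Dv)=q(D\varphi)$ outside $T$, and $R_G(A,Dv)\ge q(D\varphi)-C$ on $T$. Also $R_\zeta(A,Dv)\le C|D\varphi|^2$. By \eqref{eq:korn},
\[
\mathcal I\ge\big(1+c_1\Lambda-CL-C\Lambda\kappa\gamma^{-2}\big)\mathcal D .
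\]
Choose $\Lambda$ with $c_1\Lambda\ge CL$, then $\kappa$ small, and finally $\eps$ small. In both cases $\mathcal I\ge\frac12\mathcal D$.\qed

\subsection{Higher dimensions}
Let $N,n\ge3$, and translate so that $A_0=0$. Embed $K$ in $\R^{N\times n}$ as the upper left block, with all other entries equal to zero. The embedded set is the polyconvex hull of the embedded copy of $\Tcal$. Define $u_j$ as before, with $u$ regarded as a function of $(x_1,x_2,x_3)$ whose last $N-3$ components vanish.

Suppose that $v:\R^n\to\R^N$ is Lipschitz, $Dv\in K_\eps$, and $Dv$ is constant outside a set of finite measure. For almost every $(x_4,\dots,x_n)$, the first three components of $v$ form an admissible map of $(x_1,x_2,x_3)$ to which Proposition~\ref{prop:barrier} applies. By Fubini's theorem, \eqref{eq:in} holds in $\R^n$ for the upper left block of $Dv$, translated back. The proofs of Theorems~\ref{thm:main} and~\ref{thm:YM} are then unchanged. For Theorem~\ref{thm:ext}, apply $F$ to the upper left block, add the squares of the remaining entries, and integrate the three-dimensional inequality over the same slices. This completes the proofs for all $N,n\ge3$.

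\subsection{Comments on the remaining dimensions}
If $N=1$ or $n=1$, quasiconvex sets are convex and M\"uller's theorem applies. By Theorem~\ref{thm:main} and \cite[Theorem~E]{CKK}, his question has a negative answer whenever $N\ge3$, $n\ge2$ and $(N,n)\ne(3,2)$. The cases $N=2$ and $(N,n)=(3,2)$ are not decided here.

\end{document}
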